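\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\usepackage{theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sN}{{\mathbb N}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\rule{1ex}{1ex}}
\begin{document}
\title{A short proof of the Szeg\"o limit theorem for operators with
almost periodic diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Roch and Silbermann extended the first Szeg\"o limit theorem to the
algebra of finite sections built from bounded Toeplitz operators and
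almost periodic multiplication operators. We prove their theorem by
determining the individual diagonal entries of these matrices away
from the two corners. The proof needs no F{\o}lner condition and no
trace norm or Hilbert--Schmidt estimate.
\end{abstract}

\section{Introduction} \label{s1}
The subject of this note is the trace of large matrices which are
composed of Toeplitz operators, almost periodic coefficients and
truncations. We first fix the notation, and then state the theorem
and describe the earlier work on it.

\paragraph{Spaces, projections and shifts.}
Let $(e_k)$ be the standard basis of $l^2(\sZ)$, and write
$X_{ij} := \langle Xe_j, e_i \rangle$ for the entries of an operator
$X$. Put $\sZ^+ := \{0, 1, \ldots\}$. By $P$ and $P_n$ we mean the
orthogonal projections onto $l^2(\sZ^+)$ and onto the span of
$e_0, \ldots, e_{n-1}$. Operators on these subspaces are extended by
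zero to $l^2(\sZ)$ whenever convenient. With the shifts
$U_k e_j := e_{j+k}$, set
\[
X^{(k)} := U_{-k} X U_k, \quad \mbox{so that} \quad
(X^{(k)})_{ij} = X_{i+k, \, j+k}, \quad (XY)^{(k)} = X^{(k)} Y^{(k)}.
\]

\paragraph{Functions, operators and sequences.}
A function $a \in L^\infty(\sT)$ with Fourier coefficients $a_j$
defines the bounded Laurent operator $L(a) := (a_{i-j})$, the Toeplitz
operator $T(a) := PL(a)P$ and the matrices $T_n(a) := P_n L(a) P_n$.
The {\em almost periodic} functions are those $b \in l^\infty(\sZ)$
whose translates $b(\cdot + k)$, $k \in \sZ$, form a relatively
compact set in the supremum norm. They form a $C^*$-subalgebra
$AP(\sZ)$ of $l^\infty(\sZ)$. If $bI$ is the operator of
multiplication by $b$, then
\begin{equation} \label{e1}
L(a)^{(k)} = L(a) \quad \mbox{and} \quad (bI)^{(k)} = b(\cdot + k) I.
\end{equation}
Let $\cA$ be the $C^*$-algebra on $l^2(\sZ^+)$ generated by all $T(a)$
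with $a \in L^\infty(\sT)$ and all $PbP$ with $b \in AP(\sZ)$.

Let $\cF$ consist of the bounded sequences $\bA = (A_n)_{n \ge 1}$ of
operators on $\operatorname{im} P_n$ such that $A_n P_n$ and
$A_n^* P_n$ converge strongly on $l^2(\sZ^+)$. This is a $C^*$-algebra
under termwise operations and the norm $\|\bA\| := \sup \|A_n\|$, and
$W(\bA) := \mbox{s-lim} \, A_n P_n$ is a unital $^*$-homomorphism. The
sequences $(P_n A P_n)$ with $A \in \cA$ generate a $C^*$-subalgebra
$\cS$ of $\cF$. In \cite{RS}, the algebras $\cA$ and $\cS$ are called
$\cA_{L^\infty(\sT), \, AP(\sZ)}(\sZ^+)$ and
$\cS_{L^\infty(\sT), \, AP(\sZ)}(\sZ^+)$.

\paragraph{Szeg\"o theorems.}
Write $\lambda_1(B), \ldots, \lambda_n(B)$ for the eigenvalues of an
$n \times n$ matrix $B$, repeated according to algebraic multiplicity.
Szeg\"o's classical theorem \cite{GS} says that
\begin{equation} \label{e2}
\lim_{n \to \infty} \frac{1}{n} \sum_{i=1}^n g(\lambda_i(T_n(a))) =
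\frac{1}{2\pi} \int_0^{2\pi} g(a(e^{it})) \, dt
\end{equation}
for real-valued $a \in L^\infty(\sT)$ and continuous $g$. The central
result of Roch and Silbermann \cite{RS} is the following
generalization. It involves the mean value
\[
M(f) := \lim_{n \to \infty} \frac{1}{n} \sum_{k=0}^{n-1} f(k),
\qquad f \in AP(\sZ).
\]
\begin{theo}[Roch, Silbermann] \label{t1}
Let $\bA = (A_n) \in \cS$. \\[1mm]
$(a)$ There is exactly one $f \in AP(\sZ)$ with
$W(\bA)_{kk} - f(k) \to 0$ as $k \to +\infty$. It is denoted by
$D_{ap}(W(\bA))$. \\[1mm]
$(b)$ One has
\[
\lim_{n \to \infty}
\frac{\lambda_1(A_n) + \dots + \lambda_n(A_n)}{n} = M(D_{ap}(W(\bA))).
\]
\end{theo}
Part $(b)$ is Theorem 4.7 of \cite{RS}. Part $(a)$, which gives a
meaning to its right-hand side, is Theorem 4.5 together with
Proposition 4.6 there. (All numbers refer to the arXiv version.)

The proof in \cite{RS} follows the F{\o}lner method of Arveson,
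B\'edos and SeLegue; see \cite{Arv,Bed} and \cite[Section 7.2]{HRS}.
It has three parts. First, the operators whose commutators with $P_n$
have trace norm $o(n)$ form a $C^*$-algebra, and this algebra contains
$\cA$. Second, it is deduced that $A_n - P_n W(\bA) P_n$ has trace
norm $o(n)$. Third, the diagonal of $W(\bA)$ is analysed with the help
of limit operators and distinguished sequences. One can work with the
Hilbert--Schmidt norm instead, as in \cite{BO,Lle}. This gives the
shortest earlier route known to us, but all three parts remain. The
later papers \cite{ERS,EZ} obtain much finer asymptotics for
determinants, under decay and Diophantine hypotheses which are absent
here.

\paragraph{About this paper.}
We show that a single observation replaces the three parts. Seen from
a diagonal position which is far from both corners of the matrix, the
projections $P$ and $P_n$ tend strongly to the identity, so they can
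be struck out of any product. Hence the diagonal of $A_n$ itself is
uniformly close to one almost periodic function, apart from a bounded
number of entries (Theorem \ref{t3}). Letting $n$ tend to infinity
gives $(a)$, and summing the entries gives $(b)$. This entrywise
statement is sharper than Theorem \ref{t1}, and it is not visible in
a normalized trace norm.

The ingredients have precedents. For band matrices, the idea of
comparing diagonal entries away from the corners belongs to the
classical method of moments; compare \cite{KMS}. Strong limits of
shifted finite sections are a standard tool in stability theory
\cite[Chapter 6]{RRS}. The extraction of subsequences in Lemma
\ref{l3} is taken from the proof of \cite[Theorem 4.4]{RS}, and the
projection $P$ is removed by shifting in \cite[Theorem 4.5]{RS}. Our
contribution is to remove $P_n$ in the same step, which makes the
F{\o}lner part of the proof unnecessary.

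Sections \ref{s2} and \ref{s3} contain the complete proof of Theorem
\ref{t1}; they use no result of the papers just mentioned. The other
two sections are supplements. Section \ref{s4} derives the
distribution theorems, and Section \ref{s5} shortens the proof of the
theorem of \cite{RS} on quotients of determinants.

\section{Preliminaries} \label{s2}
\subsection{Almost periodic functions}
The following two facts are classical (see \cite{Cor}). We prove them
so that the argument rests on the definitions alone.
\begin{lemma} \label{l1}
Let $f \in AP(\sZ)$. Then \\[1mm]
$(a)$ $\|f\|_\infty = \limsup_{k \to +\infty} |f(k)|$; \\[1mm]
$(b)$ the mean value $M(f)$ exists.
\end{lemma}
{\bf Proof.} Let $\varepsilon > 0$.

$(a)$ Choose integers $k_0 < k_1 < \ldots$ such that the translates
$f(\cdot + k_j)$ are within $\varepsilon$ of each other. Then
$|f(m)| \le |f(m + k_j - k_0)| + \varepsilon$ for all $m$ and $j$.
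Let $j \to \infty$.

$(b)$ Put $s_m(t) := \frac{1}{m} \sum_{k=0}^{m-1} f(t+k)$. There is an
$R$ such that every translate of $f$ is within $\varepsilon$ of some
$f(\cdot + r)$ with $|r| \le R$. Hence, for a fixed large $m$ and all
$t$,
\[
|s_m(t) - s_m(0)| \le \varepsilon + 2R\|f\|_\infty/m \le 2\varepsilon.
\]
Cutting $\{0, \ldots, n-1\}$ into blocks of length $m$ and a shorter
remainder gives $\limsup_n |s_n(0) - s_m(0)| \le 2\varepsilon$. So
$(s_n(0))$ is a Cauchy sequence. \hfill \qed

\subsection{Words} \label{ss22}
Consider a finite product whose factors are Laurent operators $L(a)$,
operators $bI$ with $b \in AP(\sZ)$, and the projections $P$ and
$P_n$. Suppose that it begins and ends with $P_n$ and that only the
factors $P_n$ depend on $n$. We call the resulting sequence $(A_n)$ a
{\em word}.

The algebra $\cA$ is the closed linear span of the finite products of
operators $PL(a)P$ and $PbP$, since this set of generators is
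self-adjoint. Likewise, $\cS$ is the closed linear span of the finite
products of sequences $(P_n A P_n)$ with $A \in \cA$. The map
$A \mapsto (P_n A P_n)$ is linear and contractive. Consequently,
{\em every sequence in $\cS$ is a norm limit of linear combinations of
words.}

\section{The first Szeg\"o limit theorem} \label{s3}
\subsection{Finite sections and their diagonals}
We call $f \in AP(\sZ)$ a {\em profile} of $\bA = (A_n) \in \cF$ if
for every $\varepsilon > 0$ there is an $N$ such that
\begin{equation} \label{e3}
|(A_n)_{kk} - f(k)| \le \varepsilon \quad \mbox{whenever} \quad
N \le k < n - N.
\end{equation}
Letting $n \to \infty$ in (\ref{e3}) and then using Lemma \ref{l1}
$(a)$, we see that a profile satisfies
\begin{equation} \label{e4}
\lim_{k \to +\infty} \big( W(\bA)_{kk} - f(k) \big) = 0
\quad \mbox{and} \quad \|f\|_\infty \le \|\bA\|.
\end{equation}
\begin{lemma} \label{l3}
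Let $(A_n)$ be a word, and let $B$ be the operator on $l^2(\sZ)$
obtained from it by striking out all factors $P$ and $P_n$. Then
$f(k) := B_{kk}$ is a profile of $(A_n)$.
\end{lemma}
{\bf Proof.} Let $(k_j)$ be any sequence of integers. By (\ref{e1})
and the definition of $AP(\sZ)$, we can pass to a subsequence such
that $X^{(k_j)}$ converges in norm for each of the finitely many
factors $X$ of $B$. Then $B^{(k_j)}$ converges in norm to the product
$C$ of these limits. Its diagonal $f(\cdot + k_j)$ therefore converges
uniformly. This proves that $f \in AP(\sZ)$.

Suppose that for some $\varepsilon > 0$ no $N$ satisfies (\ref{e3}).
Then there are $k_j$ and $n_j$ with
\[
k_j \to \infty, \qquad n_j - k_j \to \infty, \qquad
|(A_{n_j})_{k_j k_j} - f(k_j)| > \varepsilon.
\]
Pass to a subsequence as above. The operators $P^{(k_j)}$ and
$P_{n_j}^{(k_j)}$ are the projections onto the coordinates in
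$[-k_j, \infty)$ and in $[-k_j, n_j - k_j)$, so both tend strongly to
$I$. Products of bounded, strongly convergent sequences converge
strongly to the product of the limits. Hence $A_{n_j}^{(k_j)}$ tends
strongly to the same operator $C$ as $B^{(k_j)}$. Taking the $00$th
entries, we find that $(A_{n_j})_{k_j k_j}$ and $f(k_j)$ both tend to
$C_{00}$, a contradiction. \hfill \qed

\begin{theo} \label{t3}
Every sequence in $\cS$ has a profile.
\end{theo}
{\bf Proof.} A linear combination of profiles is a profile of the
corresponding combination of sequences. By Section \ref{ss22} and
Lemma \ref{l3}, each $\bA \in \cS$ is thus a norm limit of sequences
$\bA^m = (A_n^m)$ having profiles $f_m$. By (\ref{e4}),
$\|f_m - f_l\|_\infty \le \|\bA^m - \bA^l\|$, so the $f_m$ converge
uniformly to some $f \in AP(\sZ)$. Now
\[
|(A_n)_{kk} - f(k)| \le \|\bA - \bA^m\| + |(A_n^m)_{kk} - f_m(k)| +
\|f_m - f\|_\infty.
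\]
Choosing first $m$ and then $N$ gives (\ref{e3}). \hfill \qed

\subsection{Traces}
{\bf Proof of Theorem \ref{t1}.} Let $f$ be a profile of $\bA$. By
(\ref{e4}), it has the property required in $(a)$. The difference of
two functions with that property is almost periodic and tends to zero
at $+\infty$, so it vanishes by Lemma \ref{l1} $(a)$. This proves
$(a)$.

Given $\varepsilon > 0$, choose $N$ as in (\ref{e3}). That estimate
covers all but at most $2N$ diagonal entries of $A_n$, whence
\[
\left| \frac{1}{n} \tr A_n - \frac{1}{n} \sum_{k=0}^{n-1} f(k) \right|
\le \varepsilon + \frac{4N\|\bA\|}{n}.
\]
Thus $\frac{1}{n} \tr A_n \to M(f)$, which is $(b)$. \hfill \qed

\section{Special cases} \label{s4}
\subsection{Explicit limits}
\begin{example} \label{ex1}
Suppose that the coefficients occurring in a word $(A_n)$ are
characters $k \mapsto z_i^k$ with $z_i \in \sT$, and let $\zeta$ be
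the product of the $z_i$. Then $B^{(k)} = \zeta^k B$ by (\ref{e1}), so
the profile is $\zeta^k B_{00}$. Hence $\frac{1}{n} \tr A_n$ tends to
$B_{00}$ if $\zeta = 1$, and to $0$ otherwise. For $A_n = T_n(a)^r$
one has $B = L(a^r)$, and the limit is the integral mean of $a^r$.
The Weierstrass approximation theorem then yields (\ref{e2}).
\end{example}

\subsection{Functions of sequences}
A sequence $(A_n)$ is {\em stable} if $A_n^{-1}$ exists and is
uniformly bounded for large $n$. Its {\em stability spectrum} is the
set of all $z \in \sC$ for which $(A_n - zP_n)$ is not stable. As in
\cite[Theorems 5.1 and 5.2]{RS}, the functional calculus turns Theorem
\ref{t1} into a statement on the distribution of eigenvalues.
\begin{theo} \label{t4}
Let $\bA = (A_n) \in \cS$, and let $g$ be a function on an open set
$V \subseteq \sC$ containing the stability spectrum of $\bA$. Assume
that $g$ is holomorphic, or that $g$ is continuous and all $A_n$ are
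normal. Then
\begin{equation} \label{e5}
\lim_{n \to \infty} \frac{1}{n} \sum_{i=1}^n g(\lambda_i(A_n)) =
M(D_{ap}(g(W(\bA)))).
\end{equation}
\end{theo}
{\bf Proof.} There is an $n_0$ such that $\sigma(A_n) \subset V$ for
$n \ge n_0$. Otherwise, eigenvalues of matrices $A_{n_j}$ with
$n_j \to \infty$ would converge to some $z \notin V$, and
$(A_n - zP_n)$ could not be stable.

Dropping the terms with $n < n_0$ maps $\cS$ onto a unital
$C^*$-subalgebra $\cS'$ of the algebra of all bounded matrix sequences
indexed by $n \ge n_0$. Let $\bA'$ be the image of $\bA$. Its spectrum
in the latter algebra lies in $V$, and so does its spectrum in $\cS'$,
because $C^*$-subalgebras are inverse closed. Thus $g(\bA') \in \cS'$
is defined. The map $W$ and the evaluations at $n$ are unital
$^*$-homomorphisms on $\cS'$, so they commute with the functional
calculus. Hence there is a $\bC = (C_n) \in \cS$ with $C_n = g(A_n)$
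for $n \ge n_0$ and $W(\bC) = g(W(\bA))$. The eigenvalues of $g(A_n)$
are the numbers $g(\lambda_i(A_n))$, and Theorem \ref{t1} for $\bC$
gives (\ref{e5}). \hfill \qed \\[3mm]
Applied to the self-adjoint sequence $(\bA^*\bA)^{1/2} \in \cS$, this
gives the Avram--Parter-type theorem on singular values,
\cite[Theorem 5.9]{RS}.

\begin{remark}
For continuous $g$, it is not enough that $W(\bA)$ be normal, although
\cite[Theorem 5.3]{RS} is stated under that hypothesis. Let $b$ be the
indicator function of the even integers, and put
\[
A := T(t^2) b + T(t^{-2})(1-b) + (P - T(t)T(t^{-1})) T(t^{-1}) \in \cA.
\]
This operator acts by
$\ldots \mapsto e_3 \mapsto e_1 \mapsto e_0 \mapsto e_2 \mapsto e_4
\mapsto \ldots$, so it is unitary and all $P_n A P_n$ are nilpotent.
For $\bA = (P_n A P_n)$ and $g(z) = |z|^2$, the two sides of
(\ref{e5}) are $0$ and $1$.
\end{remark}

\section{Quotients of determinants} \label{s5}
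Shifting to a corner of the matrix, rather than to its interior, leads
to the other form of the first Szeg\"o theorem,
\cite[Theorem 3.2]{RS}. Let $A$ be a bounded operator on $l^2(\sZ^+)$,
and let $h : \sN \to \sN$ tend to infinity. If $A^{(h(j))}$ and its
adjoint converge strongly, the limit $A_h$ of $A^{(h(j))}$ is called a
{\em limit operator} of $A$. The operator $A$ is {\em rich} if every
such $h$ has a subsequence for which the limit operator exists. Put
$Q := I - P$.
\begin{theo}[Roch, Silbermann] \label{t5}
Let $A$ be rich, and let the sequence of the matrices
$S_n := P_n A P_n$ be stable. For every limit operator $A_h$, the
operator $QA_hQ$ is invertible on $\operatorname{im} Q$, and
$\beta_h := ((QA_hQ)^{-1})_{-1,-1} \neq 0$. The partial limits of
$q_n := \det S_n / \det S_{n-1}$ are exactly the numbers $1/\beta_h$.
\end{theo}
The number $1/\beta_h$ is the constant $G[A_h]$ of \cite{RS}. The use
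of Cramer's rule below follows that paper. The simplification is that
a Schur complement bound replaces the separate invertibility argument
for $\beta_h \neq 0$. \\[3mm]
{\bf Proof.} Let $\|S_n^{-1}\| \le c$ for large $n$, with $c \ge 1$.
Splitting off the last row and column, write
$S_n = \left( \begin{smallmatrix} S_{n-1} & u \\ v^* & d
\end{smallmatrix} \right)$. Then $q_n = d - v^* S_{n-1}^{-1} u$, so
$|q_n| \le \|A\| + c\|A\|^2$ for large $n$.

The operators $C_n := (S_n + I - P_n)^{(n)}$ on $l^2(\sZ)$ satisfy
$\|C_n^{-1}\| \le c$, and $(C_n^{-1})_{-1,-1} = 1/q_n$ by Cramer's
rule. Suppose that $A_h$ exists. Since $P_n^{(n)} \to Q$ strongly,
$C_{h(j)}$ tends strongly to $C := QA_hQ + P$, and likewise for the
adjoints. Thus $C$ and $C^*$ are bounded below, $C$ is invertible, and
\[
C_{h(j)}^{-1} - C^{-1} = C_{h(j)}^{-1} (C - C_{h(j)}) C^{-1} \to 0
\quad \mbox{strongly.}
\]
Hence $1/q_{h(j)} \to \beta_h$. As the $q_n$ are bounded,
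$\beta_h \neq 0$ and $q_{h(j)} \to 1/\beta_h$. Conversely, if
$q_{h(j)}$ converges, richness allows us to pass to a subsequence for
which the limit operator exists. So every partial limit has this
form. \hfill \qed

\end{document}
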